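# Superdiffusion and failure of the transient fluctuation relation in the periodic Ehrenfest gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the periodic Ehrenfest gas with one rhombus, or any one parallelogram, per cell is superdiffusive for every value of the angle, rational or irrational. Along a sequence of times, its mean square displacement is at least $t^{1+\delta}$ up to logarithms, with an explicit $\delta>0$. We then add a weak field and a Gaussian thermostat, and compute the slope of the fluctuation relation from the equilibrium displacement. For runs of suitable length cut into $M$ segments, the slope exceeds the Gallavotti–Cohen value by a power of $M$. This disproves the conjecture of Lepri, Rondoni and Benettin that the relation holds during the transient. The violation occurs in every table of the family, including the one they simulated.

## I. Introduction

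The fluctuation relation of Evans, Cohen and Morriss [1] fixes the odds of observing opposite values of the entropy production. Gallavotti and Cohen [2] derived it for reversible Anosov systems. To find out how little chaos it needs, Lepri, Rondoni and Benettin (LRB) [3] simulated a thermostatted particle driven by a field $\varepsilon$ through a lattice of rhombi. They observed an apparently diffusive transient of duration $T_c\sim\varepsilon^{-2}$, and proposed the following.

**Conjecture (LRB).** *Take a thermostatted periodic billiard with flat scatterers, ergodic at zero field. Cut a run of length $T$ into $M$ segments of length $\tau$, and let $z$ be the current in a segment divided by the mean current $\langle p_x\rangle_T$. If $M$ and $\tau$ are large and $T\ll T_c$, the distribution of $z$ obeys*
$$
\frac1{\tau\langle p_x\rangle_T}\ln\frac{\pi_\tau(z)}{\pi_\tau(-z)}=\varepsilon z+o(\varepsilon z).\tag{1}
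$$

Later work bears on this in four ways.

(a) The steady state relation follows from the Evans–Searles identity [4] if correlations decay suitably [5]. Stochastic models of anomalous diffusion can violate fluctuation relations [6].

(b) The driven Ehrenfest gas was studied further in [7]. Simulations of polygonal channels with parallel sides show superdiffusion, also at irrational angles [8, 9].

(c) Delecroix, Hubert and Lelièvre [10] proved that typical orbits among rectangles have diffusion rate $2/3$. The extensions [11] also rely on the unfolded table being a compact surface, which requires rational angles.

(d) At irrational angles there are results on ergodicity [12, 13] and on the cohomological equation [14]. We know of no published power-law superdiffusive bound.

The conjecture concerns irrational angles, since rational tables are not ergodic. We prove a superdiffusive bound that holds for all angles (Theorem 1), and deduce that *relation (1) fails in every Ehrenfest gas with one parallelogram per cell* (Theorem 2).

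The proof bounds transport from below by means of almost conserved quantities, in the spirit of Mazur [15]. It borrows three ideas from the theory of rational billiards: passing to a quotient of genus zero [10], averaging over circles of complex structures [16], and exploiting cone points of large angle [17]. The new ingredient, built in the Appendix, is a bounded test function whose estimates deteriorate only logarithmically with the denominator of the angle. This is what allows the passage to irrational angles.

## II. The modified Ehrenfest gas

Let $P$ be a parallelogram centred at the origin, whose closed translates by a lattice are disjoint. The table $Q$ is the corresponding torus with $P$ removed. The horizon may be finite or infinite. A particle with position $q$ and momentum $p$, $|p|=1$, is reflected elastically by the scatterers. Between collisions it obeys
$$
\dot q=p,\qquad \dot p=\varepsilon\,(e_x-p_x\,p).\tag{2}
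$$
Singular orbits form a null set and are ignored. Brackets denote the average over initial data with the normalized Liouville measure. Put
$$
X_t=\int_0^tp_x\,ds,\qquad \langle p_x\rangle_t=\frac{\langle X_t\rangle}{t},\qquad D(t)=\frac{\langle X_t^2\rangle_{\varepsilon=0}}{2t}.
$$
Normal diffusion means that $D(t)$ has a finite positive limit. Below, $c$, $C$ and implied constants depend only on $Q$.

**Theorem 1.** *For every table, one of the two interior angles $\gamma$ of $P$ has the following property. With $\delta=\gamma/(2\pi-\gamma)$, and for all large $T$,*
$$
\max_{1\le t\le T}D(t)\ \ge\ c\,\frac{T^{\delta}}{(\ln T)^{12}}.\tag{3}
$$
*If $P$ is a rhombus with diagonals on the axes and the table is symmetric under $y\mapsto-y$, one can take for $\gamma$ the angle at the vertices on the $y$ axis.*

The rhombus of [3] has semiaxes $1.1$ and $0.7573$. Its smaller angle is $2\arctan(0.7573/1.1)$, so $\delta>0.237$ for every orientation of the field. For rectangles $1+\delta=4/3$, twice the rate known from [10].

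We first need a stability estimate.

**Lemma 1.** *Let $t\ge1$. Switching on a field $\varepsilon$, or replacing $P$ by a centred parallelogram with vertices moved by at most $\varepsilon$, changes $\langle X_t^2\rangle$ by $O(\varepsilon t^5)$.*

*Proof.* Put $d=C_1\varepsilon t^2$, with $C_1$ large. Since $|X_t|\le t$, we may assume that $td$ is small. Discard the unperturbed orbits that begin or end within $d$ of a scatterer, or pass within $d$ of a vertex. They have measure $O(td)$. Unfold any other orbit into a straight segment. It has $O(t)$ collisions, because the scatterers are convex and separated. It is also surrounded by a flat strip of width $cd$ free of vertices.

The driven orbit with the same initial data lifts to this strip as a curve of curvature at most $\varepsilon$. It therefore stays within $\varepsilon t^2/2$ of the segment.

If the scatterer is changed instead, each reflection changes by $O(\varepsilon)$ in position and angle. The unfolded copies of the table then move by $O(\varepsilon t^2)$ near the segment. During a gradual deformation, the sequence of sides hit can change only when the orbit meets a vertex or an endpoint meets a side. Both are excluded for large $C_1$.

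In either case $X_t$ changes by $O(d)$ on the retained orbits. The Liouville measures of the two tables differ by $O(\varepsilon)$, so the total error is $O(t^3d)$. ∎

Suppose now that the angles of $P$ are multiples of $\pi/N$, with $N$ prime. The linear reflections $R_1,R_2$ in its two side directions generate a group of order $2N$. Take one copy of the table for each group element $R$, and glue the sheets $R$ and $RR_i$ along the sides of direction $i$. This gives a compact flat surface $\Sigma$, with complex coordinate $\zeta=Rq+\text{const}$ on the sheet $R$.

The straight flow $\phi_\theta^s$ on $\Sigma$ in direction $e^{i\theta}$ preserves area and projects to the equilibrium billiard. The observable $p_x$ becomes
$$
v_\theta=\operatorname{Re}(\bar h\,e^{i\theta}),\qquad h=R(1)\ \text{ on the sheet }R.\tag{4}
$$
Write $[\,\cdot\,]$ for the area average on $\Sigma$, and $\|\cdot\|$ for the associated $L^2$ norm. Averaging further over $\theta$ gives the Liouville average. The following is proved in the Appendix.

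**Proposition.** *There is a choice of $\gamma$, as described in Theorem 1, for which the following holds. Let $T$ be large, $L=\ln T$ and $\beta=(1-\delta)/2$. Moving the vertices of $P$ by $O(T^{-6})$ produces a rational table whose surface $\Sigma$ carries functions $G_\theta$ such that*
$$
|G_\theta|\le CL,\qquad \|G_\theta\circ\phi_\theta^s-G_\theta\|\le CL\sqrt{|s|/T}\quad(|s|\le T),\tag{5}
$$
$$
\frac1{2\pi}\int_0^{2\pi}\big|[G_\theta v_\theta]\big|\,d\theta\ \ge\ c\,T^{-\beta}L^{-4}.\tag{6}
$$

*Proof of Theorem 1.* Work on the rational table. Let $U_s$ be composition with $\phi^s_\theta$, and put
$$
\mathcal A_s=\frac1s\int_0^sU_{s'}\,ds',\qquad D_\theta(s)=\frac s2\|\mathcal A_sv_\theta\|^2 .
$$
The mean of $D_\theta(s)$ over $\theta$ is the coefficient $D'(s)$ of the rational table.

Set $s_i=2^{-i}T$, and choose $n$ with $1\le s_n<2$. Since $\mathcal A_s-\mathcal A_{2s}=\frac12(1-U_s)\mathcal A_s$,
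$$
v_\theta=(1-\mathcal A_{s_n})v_\theta+\frac12\sum_{i=1}^n(1-U_{s_i})\mathcal A_{s_i}v_\theta+\mathcal A_Tv_\theta .
$$
Multiply by $G_\theta$ and average. Move the operators $1-\mathcal A_{s_n}$ and $1-U_{s_i}$ onto $G_\theta$, and use (5). This gives
$$
\big|[G_\theta v_\theta]\big|\le \frac{CL}{\sqrt T}\Big(1+\sum_{i=0}^n\sqrt{D_\theta(s_i)}\Big).
$$
Average over $\theta$. By (6), the Cauchy–Schwarz inequality and $n=O(L)$,
$$
T^{1/2-\beta}L^{-6}\le C\Big(1+\max_{1\le s\le T}D'(s)\Big)^{1/2}.
$$
Lemma 1 gives $|D'(s)-D(s)|\le CT^{-2}$ on this range, and (3) follows. ∎

The family contains tables satisfying the hypothesis of the conjecture. Indeed, fix the lattice and consider rhombi with diagonals on the axes. *A dense $G_\delta$ set of them is ergodic.*

We recall the argument of [12]. It rests on the theorem that the straight flow on a compact translation surface is ergodic in almost every direction. For a continuous observable $\varphi$, let $\Delta(\varphi)$ be the $L^2$ distance between its infinite time average and its Liouville mean. This is the infimum of the corresponding finite time distances. These depend continuously on the table, by the proof of Lemma 1, so $\Delta(\varphi)$ is upper semicontinuous. At a rational table, $\Delta(\varphi)$ is at most the modulus of continuity of $\varphi$ at scale $2\pi/N$. Hence each set $\{\Delta(\varphi)<1/n\}$ is open and dense. Baire's theorem, applied to a countable dense family of observables, proves the claim.

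## III. The fluctuation relation

Let $\tau=T/M$. As in [3], we pool the $M$ segments of runs started from Liouville-distributed data. We use the displacement $x=z\tau\langle p_x\rangle_T$ as the variable. Thus $\pi_\tau$ is the average of the laws of $X_{(k+1)\tau}-X_{k\tau}$, $0\le k<M$.

Define the logarithmic odds, as a Radon–Nikodym derivative, and their least squares slope:
$$
\rho(x)=\ln\frac{\pi_\tau(dx)}{\pi_\tau(-dx)},\qquad 
\kappa=\frac{\int x\,\rho(x)\,d\pi_\tau}{\varepsilon\int x^2\,d\pi_\tau}.
$$
Relation (1) says that $\rho(x)=\varepsilon x\,(1+o(1))$. We take this to mean that the relative error is uniformly small when $M$ and $\tau$ are large, $\varepsilon z$ is small and $T\ll T_c$. We allow any $T_c(\varepsilon)$ that diverges as $\varepsilon\to0$. If $\varepsilon z$ is small on the whole support of $\pi_\tau$, the conjecture therefore requires $\kappa$ to be close to $1$.

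The link between fluctuation relations and linear response is well known [18]. For a finite run it takes the following form.

**Lemma 2.** *If $\tau\ge1$ and $0<\varepsilon T\le1$, then*
$$
\langle p_x\rangle_T=\varepsilon\big(D(T)+O(\varepsilon T^4)\big),\qquad 
\kappa=\frac{D(T)+O(\varepsilon T^4)}{D(\tau)+O(\varepsilon T^4)}.\tag{7}
$$

*Proof.* On $|p|=1$ the vector field (2) has divergence $-\varepsilon p_x$, and collisions preserve the Liouville measure. The time-$t$ map thus has Jacobian $e^{-\varepsilon X_t}$. Composing it with $p\mapsto-p$ reverses the sign of $X_t$. This gives the Evans–Searles identity for the law $\nu_t$ of $X_t$:
$$
\nu_t(dx)=e^{\varepsilon x}\nu_t(-dx).
$$
The density of the ensemble at any time up to $T$ lies between $e^{-\varepsilon T}$ and $e^{\varepsilon T}$. Hence
$$
e^{-\varepsilon T}\nu_\tau\le\pi_\tau\le e^{\varepsilon T}\nu_\tau .\tag{8}
$$
In particular $\rho$ exists and $|\rho|\le3\varepsilon T$.

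Pairing $x$ with $-x$ gives the exact identities
$$
\langle X_T\rangle=\big\langle X_T\tanh(\varepsilon X_T/2)\big\rangle,\qquad 
\int x\,d\pi_\tau=\int x\tanh(\rho/2)\,d\pi_\tau .
$$
Use $\tanh y=y+O(|y|^3)$. The first identity and Lemma 1 give the formula for the current. Since $\int x\,d\pi_\tau=\tau\langle p_x\rangle_T$, the second gives
$$
\int x\rho\,d\pi_\tau=2\varepsilon\tau\big(D(T)+O(\varepsilon T^4)\big).\tag{9}
$$
Finally, (8) and Lemma 1 give $\int x^2d\pi_\tau=2\tau\big(D(\tau)+O(\varepsilon T^4)\big)$. ∎

**Theorem 2.** *Fix any table and any $0<a<\delta$. There are arbitrarily large $T$ such that, for every field $0<\varepsilon\le T^{-5}$ and every number of segments $1\le M\le T$:*

*(i) $|\varepsilon z|\le T^{-a}$ on the whole support of $\pi_\tau$;*

*(ii) $\kappa\ge\frac12M^a$;*

*(iii) $\rho(x)/(\varepsilon x)\ge\frac14M^a$ on a set of probability at least $\frac13T^{a-1}$.*

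*Proof.* Let $T$ maximize $D(t)/t^a$ on $[1,n]$. By Theorem 1 the maximum diverges as $n\to\infty$, and hence so does $T$. For large $n$ and $1\le M\le T$ we have
$$
D(T)\ge2T^a,\qquad D(\tau)\le M^{-a}D(T),\qquad M^{-a}D(T)\ge2 .
$$
The errors in (7) are $O(1/T)$, so (ii) follows. Also $\langle p_x\rangle_T\ge\varepsilon T^a$, and this gives (i) because $|x|\le\tau$.

By (ii), the complement of the set in (iii) contributes at most half of the integral (9). The set itself therefore contributes at least $\varepsilon\tau T^a$. Since $|x\rho|\le3\varepsilon\tau T$, (iii) follows. ∎

Take $M=\lfloor\sqrt T\rfloor$ along these values of $T$, and take $\varepsilon\le T^{-5}$ small enough that $T/T_c\to0$. For $T_c\sim\varepsilon^{-2}$ the last condition is automatic. Then $M,\tau\to\infty$ and $\varepsilon z\to0$ uniformly, while $\kappa\to\infty$. Thus (1) fails for every table of the family. Since the family contains ergodic tables, the conjecture is false.

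## IV. Concluding remarks

At weak field the slope of the fluctuation relation is $D(T)/D(\tau)$. For one segment it equals $1$, as the Evans–Searles identity requires. For many segments it compares transport on two different time scales. Ergodicity does not make these agree, and in the Ehrenfest gas their ratio is unbounded.

The results have three limits. First, they are asymptotic, and Theorem 2 concerns runs with $T\le\varepsilon^{-1/5}$. They do not dispute the approximate agreement observed in [3] at fields between $10^{-3}$ and $10^{-2}$, and they leave open a version of (1) restricted to longer runs. Second, (3) bounds a running maximum of $D$, and we do not claim that $\delta$ is optimal. Third, we have not proved that the particular table of [3] is ergodic. Both theorems apply to it in either case.

## Appendix: Almost conserved quantities

We prove the Proposition using two classical results.

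- *Ahlfors–Bers* [19]. Let a Beltrami coefficient on the sphere have norm less than $1$ and depend holomorphically on a parameter. The homeomorphic solution sending three fixed points to $0,1,\infty$ is jointly continuous. At each point it is holomorphic in the parameter.
- *Koebe* [20]. Let $\psi$ be univalent on the unit disc, with $\psi(0)=0$ and $\psi'(0)=1$. Its image contains the disc of radius $1/4$, and $|\sigma|(1+|\sigma|)^{-2}\le|\psi(\sigma)|\le|\sigma|(1-|\sigma|)^{-2}$.

Throughout, $r=1/T$.

### 1. Choice of the vertex

The quotient of the torus by $q\mapsto-q$ is a sphere. In it, $Q/\pm$ is a closed disc bounded by two sides. These meet at two points $A$ and $B$, the pairs of opposite vertices of $P$. Let $\Theta\in(\pi,2\pi)$ be the angle of $Q$ at $A$. The angle at $B$ is $3\pi-\Theta$.

Map the disc conformally onto the upper half-plane by $w$, with $w(A)=0$ and $w(B)=\infty$. Let $E$ be the side on which $w>0$, and normalize $w=1$ at its midpoint. Suppose $E$ leaves the vertex $q_A$ in direction $e^{i\alpha}$. By Schwarz reflection, $w$ is a univalent function of $(e^{-i\alpha}(q-q_A))^{\pi/\Theta}$ on a fixed disc. Therefore
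$$
w=k\,\big(e^{-i\alpha}(q-q_A)\big)^{\pi/\Theta}\big(1+O(|q-q_A|^{1/2})\big),\qquad k>0.\tag{10}
$$

Consider the even holomorphic functions on $Q$
$$
F_A=e^{-i\alpha}w^{1-\Theta/\pi},\qquad F_B=wF_A .
$$
Both forms $F\,dq$ are real along all sides. Exchanging the names of $A$ and $B$ exchanges the two functions, up to real factors. At the vertices they blow up with exponents smaller than $1/2$.

For any real combination $F$ of them, the vector field $W=\bar F$ has zero curl and divergence, and is tangent to the boundary. Its circulation around $P$ vanishes because $F$ is even. Thus $W=b+\nabla\varphi$, with $b$ constant and $\varphi$ single-valued on $Q$. Integration by parts gives
$$
\int_Q|W|^2=b\cdot\int_QW .
$$
So the vectors $\int_Q\bar F_A$ and $\int_Q\bar F_B$ are linearly independent, and one has a nonzero $x$ component. Name the vertices so that
$$
u=\frac1{|Q|}\int_Q\operatorname{Re}F_A\ne0 .\tag{11}
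$$
Take $\gamma=2\pi-\Theta$. Then $\beta=1-\pi/\Theta\in(0,\frac12)$.

For a symmetric rhombus, the continuation of the diagonal through $q_A$ has $\arg w=\pi/2$, and $F_A\,dq$ is imaginary along it. Reflection in that diagonal therefore reverses the field $\bar F_A$, so $\int_Q\bar F_A$ is perpendicular to the diagonal. Hence (11) holds when $A$ lies on the $y$ axis.

### 2. The rational table and its sphere

Choose a prime $N\in[T^6,3T^6]$. Turn one pair of sides by $O(1/N)$ so that $m=N\Theta/\pi$ is an integer.

The old and new tables are related by an odd bi-Lipschitz map with constant $1+O(1/N)$, which preserves vertices and midpoints of sides. The two maps $w$ then differ by a normalized quasiconformal map whose dilatation tends to $1$. Such maps converge to the identity as $T\to\infty$. By Koebe's estimates (10) holds uniformly, and so $u$ stays bounded away from zero. The exponent $\beta$ changes by $O(1/N)$, which alters $r^\beta$ by a bounded factor. From now on all symbols refer to the new table.

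Let $S$ be the quotient of $\Sigma$ by the map $q\mapsto-q$ on each sheet. It consists of $2N$ copies of $Q/\pm$, glued cyclically along alternate sides. Hence *$S$ is a sphere*. The function $\xi=w^{1/N}$, continued by reflection, is a conformal coordinate on it, and each sheet is a sector of opening $\pi/N$.

The flat coordinate on $S$ is defined up to $\zeta\mapsto\pm\zeta+\text{const}$. Near $A$, where we set $\zeta=0$, the surface is a cone of angle $2\pi m$. The function $h$ descends to $S$. Functions on $S$ will be lifted to $\Sigma$ without change of notation.

Put $\omega=e^{2\pi i/N}$ and $j=m-N$, so that $0<j<N$ and $j/m=\beta$. The rotation $\xi\mapsto\omega\xi$ advances by two sheets. It preserves area and multiplies $h$ by $e^{2i\Theta}=\omega^j$, so it leaves $\xi^{-j}h$ invariant. This function equals $e^{i\alpha}F_A$ on the identity sheet and $e^{i\alpha}\bar F_A$ on its neighbour across $E$. Therefore
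$$
[\xi^{-j}h]=e^{i\alpha}u .\tag{12}
$$

### 3. Deformed coordinates

For $|\mu|\le1-r^2$, give $S$ the complex structure with local coordinates $\zeta_\mu=\zeta-\mu\bar\zeta$. Its Beltrami coefficient is linear in $\mu$ and has modulus $|\mu|$. Near $A$ we have $r^2|\zeta|\le|\zeta_\mu|\le2|\zeta|$. Let $\mathcal D_\mu$ be the neighbourhood $|\zeta_\mu|<r^4$ of $A$. It is contained in $|\zeta|\le r^2$.

For $k=0,\dots,N-1$, let $E_k(s)$ be the point at distance $s$ from $A$ on the edge $\arg\xi=2\pi k/N$. Let $f_k$ be the conformal map of the deformed $S$ onto the Riemann sphere with
$$
f_k(A)=0,\qquad f_k(E_k(r^5))=\infty,\qquad f_k(E_k(2r^5))=1 .
$$
By Ahlfors–Bers, it depends holomorphically on $\mu$.

**Lemma 3.** *Outside $\mathcal D_\mu$ one has $|f_k|\le C$ and $\sum_k|f_k|^2\le CL$.*

*Proof.* On $\mathcal D_\mu\setminus\{A\}$ use the coordinate
$$
\lambda=\ln\zeta_\mu=\ln\zeta+\ln(1-\mu\bar\zeta/\zeta)\pmod{2\pi i m}.
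$$
Let $\lambda_k$ be its value at $E_k(r^5)$. Its value at $E_k(2r^5)$ is then $\lambda_k+\ln2$. The imaginary part of $\lambda_k$ is within $\pi/2$ of $\alpha+2k\Theta$, so the unit discs $B_k$ about the $\lambda_k$ are disjoint. They lie in the band
$$
\mathcal B=\{\ln r^8\le\operatorname{Re}\lambda\le\ln r^4-1\}.
$$

Fix a point $o\notin\mathcal D_\mu$. Let $\Psi$ be a conformal coordinate of the deformed sphere with $\Psi(A)=0$ and $\Psi(o)=\infty$. Each $f_k$ is a Möbius function of $\Psi$, and
$$
f_k(o)=1-\Psi(\lambda_k)/\Psi(\lambda_k+\ln2).
$$
As a function of $\lambda$, $\Psi$ is univalent and omits $0$. Koebe's theorem gives $|\Psi'/\Psi|\le4$ on $\mathcal B$, and hence $|f_k(o)|\le C$.

Next, integrate $\Psi'/\Psi$ from $\lambda_k$ to $\lambda_k+\ln2$. Since $\ln2<1$, the mean value inequality gives
$$
|f_k(o)|^2\le C\int_{B_k}|\Psi'/\Psi|^2 .
$$
Summing, and changing variables by the injective map $\Psi$, we get
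$$
\sum_k|f_k(o)|^2\le C\int_{\Psi(\mathcal B)}\frac{d^2\Psi}{|\Psi|^2}\le C\ln\frac{\max_{\mathcal B}|\Psi|}{\min_{\mathcal B}|\Psi|}.
$$
Finally, $\Psi$ is univalent in $\sigma=\exp((\lambda-\ln r^4)/m)$ on the unit disc, and vanishes at $0$. On $\mathcal B$ we have $\frac12\le|\sigma|\le e^{-1/m}$. Koebe's estimates bound the last ratio by $Cm^2$, and $\ln m\le CL$. ∎

### 4. The test function

Let $I_k$ be the segment from $E_k(r)$ to $E_k(2r)$, and let $a_k,b_k$ be the values of $f_k$ at its ends. Define
$$
g_k=f_k^2\sqrt{(f_k-a_k)(f_k-b_k)},\qquad H_\mu=\sum_k\omega^{-jk}g_k .\tag{13}
$$
The root is the single-valued branch on $S\setminus I_k$ that is asymptotic to $f_k$ at its pole. At each fixed point off the slits and poles, $H_\mu$ is holomorphic in $\mu$.

Lemma 3 gives $|a_k|,|b_k|\le C$, and therefore
$$
|H_\mu|\le CL\quad\text{outside }\mathcal D_\mu .\tag{14}
$$
In the same region, off the slits,
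$$
\Big|\frac1{f_k}\frac{dg_k}{df_k}\Big|^2\le C\Big(1+\frac1{|f_k-a_k|}+\frac1{|f_k-b_k|}\Big).
$$
The right side has bounded integral over the disc $|f_k|\le C$. Dirichlet integrals are conformally invariant. So, taking gradients and area in the metric $|d\zeta_\mu|$ and excluding the slits, the Cauchy–Schwarz inequality and Lemma 3 give
$$
\int_{S\setminus\mathcal D_\mu}|\nabla H_\mu|^2\le CL\sum_k\int_{S\setminus\mathcal D_\mu}\frac{|\nabla g_k|^2}{|f_k|^2}\le CLN .
$$

Now set $\mu=(1-r^2)e^{2i\theta}$ and $G_\theta=\chi H_\mu$. Here $\chi$ vanishes on $\mathcal D_\mu$, equals $\log_2(|\zeta_\mu|/r^4)$ for $r^4\le|\zeta_\mu|\le2r^4$, and equals $1$ elsewhere. The Dirichlet integral of $\chi$ is $O(m)$. Thus $|G_\theta|\le CL$, and the Dirichlet integral of $G_\theta$ off the slits is at most $CL^2N$.

The map $\zeta\mapsto\zeta_\mu$ multiplies lengths in direction $e^{i\theta}$ by $r^2$, and multiplies areas by $1-|\mu|^2\ge r^2$. The original area of $S$ is $N|Q|$. Consequently the derivative $\dot G_\theta$ along the flow, taken off the slits, satisfies
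$$
\|\dot G_\theta\|^2\le CL^2r^2 .
$$
The slits lift to $2N$ segments of length $r$ in $\Sigma$. The fraction of orbits that meet one within time $|s|$ is at most $Cr|s|$. Use the bound on $|G_\theta|$ for these orbits, and integrate $\dot G_\theta$ along the others. This yields
$$
\|G_\theta\circ\phi_\theta^s-G_\theta\|^2\le CL^2\,(r|s|+r^2s^2),
$$
which proves (5).

### 5. Overlap with the current

Write $\xi(s)=\xi(E_0(s))>0$, and let $S'=\{|\xi|\ge\xi(3r)\}$. By (10), the complement of $S'$ has relative area $O(r^2)$. Moreover $S'$ avoids every $\mathcal D_\mu$, and $\chi=1$ on $S'$. By (14), the function
$$
\Xi(\mu)=\Big[\,1_{S'}\,H_\mu\Big(h+\frac{\mu\,\bar h}{1-r^2}\Big)\Big]
$$
is holomorphic in $|\mu|<1-r^2$ and continuous up to the boundary. On the boundary, its last factor equals $2e^{i\theta}v_\theta$ by (4). The mean value property therefore gives
$$
\frac1{2\pi}\int_0^{2\pi}\big|[G_\theta v_\theta]\big|\,d\theta\ \ge\ \tfrac12|\Xi(0)|-CLr^2 .\tag{15}
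$$

At $\mu=0$ we have $g_k(\xi)=g_0(\omega^{-k}\xi)$. Expand $g_0=\sum_{l\ge0}c_l\xi^{-l}$ on $S'$. The sum in (13) retains only the indices $l\equiv j\pmod N$. Since $j+N=m$,
$$
H_0=Nc_j\,\xi^{-j}+O(\xi^{-m})\qquad(\xi\to\infty).
$$
By (14) and Cauchy's estimate, both $H_0$ and its leading term are $O(L)$ on $\partial S'$. By the maximum principle, their difference on $S'$ is at most
$$
CL\,\big(\xi(3r)/|\xi|\big)^m\le CLr\,|\xi|^{-m}.
$$
By (10), $|\xi|^{-m}\le C/\operatorname{dist}(\cdot,A)$, which has bounded average. Also by (10), the leading term contributes $O(Lr^2)$ on the complement of $S'$. Using (12), we obtain
$$
\Xi(0)=Nc_j\,e^{i\alpha}u+O(Lr).\tag{16}
$$

It remains to estimate $c_j$. Shrink the contour in Cauchy's formula onto the slit $I_0$ and the pole of $f_0$, and put $y=m\ln\xi$. Then
$$
Nc_j=\frac Nm\cdot\frac1{2\pi i}\oint g_0\,e^{\beta y}\,dy,\qquad \frac12<\frac Nm<1 .
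$$
At $E_0(s)$, (10) gives $y=\ln s+\text{const}+O(s^{1/2})$. Let $y_1,y_2$ be the values at $s=r^5$ and $s=2r^5$. At $\mu=0$ the map $f_0$ is a Möbius function of $\xi$, namely
$$
f_0=\frac{1-e^{-(y_2-y_1)/m}}{1-e^{-(y-y_1)/m}} .
$$
Here $y_2-y_1=\ln2+o(1)$ and $m\gg L$.

On the circle $|y-y_1|=1$ the function $g_0$ is bounded. The pole therefore contributes $O(r^{5\beta})$.

In the variable $y$, the slit is a real interval of length $\ln2+o(1)$, on which $y-y_1=4L+O(1)$. There $f_0$ is positive and comparable to $L^{-1}$, while $-df_0/dy$ is comparable to $L^{-2}$. The two boundary values of the root are opposite and purely imaginary. Hence the contribution of the slit has modulus
$$
\frac{N}{\pi m}\int_{I_0}f_0^2\sqrt{(a_0-f_0)(f_0-b_0)}\;e^{\beta y}\,dy\ \ge\ c\,r^\beta L^{-4}.
$$
Since $0<\beta<\frac12$, this dominates $r^{5\beta}$, $Lr$ and $Lr^2$ for large $T$. Together with (11), (15) and (16), it proves (6). ∎
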